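# Harnack inequalities for the stochastic porous medium equation in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the porous medium equation with additive noise, Harnack inequalities, the strong Feller property and exponential mixing have been known only in one space dimension. We prove a log-Harnack inequality in every dimension, for noise of arbitrarily high Sobolev regularity. For function-valued noise given by a power of the Dirichlet Laplacian, we find the threshold at which the strong Feller property breaks down. We also extend Wang's power Harnack inequality to higher dimensions, and show that it can fail for smooth noise. Finally, a single nonnegative noise mode suffices for exponential mixing.

## 1. Introduction

Let $D\subset\mathbb R^d$ be a smooth bounded connected open set, let $m>1$, and put $\Psi(u)=|u|^{m-1}u$. Let $A=-\Delta$ with Dirichlet conditions, with eigenpairs $(\lambda_k,e_k)$. Let $H=H^{-1}(D)$, with $\|x\|_H=\|A^{-1/2}x\|_2$. We study

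$$dX=\Delta\Psi(X)\,dt+dW,\qquad W_t=\sum_k B^k_t\,Qe_k, \tag{1.1}$$

where the $B^k$ are independent Brownian motions and $Q:L^2(D)\to H$ is Hilbert–Schmidt. Put $\|h\|_Q=\inf\{\|f\|_2:Qf=h\}$. Let $P_t$ be the transition semigroup and $\mu$ its unique invariant probability measure [4]. The model noise is $Q=A^{-s/2}$, which is admissible exactly when $s>d/2-1$.

### Previous results

Wang [14] proved a dimension-free Harnack inequality, the strong Feller property and ultracontractivity, assuming that $\|\cdot\|_Q$ is controlled by the $L^{m+1}$ and $H$ norms. For the model noise this forces $s\le0$, hence $d=1$. Extensions to monotone drifts, reflection couplings and multiplicative noise [9, 15, 16, 17] keep an assumption of this type. The restriction to one dimension is discussed explicitly by Dareiotis, Gess and Tsatsoulis [6, §1.1].

For $d\ge2$, the best mixing rate I know of is $t^{-1/(m-1)}$, for Lipschitz observables [4, 6]. Recently, Lv and Wei [11] showed that nondegenerate additive noise gives the solution full spatial support. I know of no Harnack or strong Feller theorem for (1.1) with $d\ge2$.

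### Results

We use three conditions.

- **(C)** $W$ is a Wiener process in $C(\bar D)$.
- **(N$_s$)** $\|h\|_Q\le C\|A^{s/2}h\|_2$ for all $h\in\bigcap_j\mathrm{Dom}(A^j)$. Here $s>-1$.
- **(B)** There is $\gamma\in[0,\frac2{m-1})$ such that for every ball $B_r(\xi)\subset D$ some $g\ge1_{B_{r/2}(\xi)}$ satisfies $\|g\|_Q\le Cr^{-\gamma}$.

Condition (B) says that the noise does not vanish too fast at the boundary. All three conditions hold, for every $d$ and $m$, if $Q(L^2)=H^s(D)$ with $s>d/2$. An example is homogeneous Matérn noise restricted to $D$.

Let $\mathrm{Ent}$ denote relative entropy, and set
$$\mathsf d(x,y)=\min\{1,\ \|x-y\|_1,\ \|x-y\|_H^{2/(m+1)}\}.$$

**Theorem 1.** *Let $d\ge1$ and $m>1$. Assume (C), (B), and (N$_s$) for some $s$. There are $C,c,K>0$ such that for all $t>0$ and $x,y\in H$,*
$$\mathrm{Ent}\big(P_t(x,\cdot)\,|\,P_t(y,\cdot)\big)\le Ct^{-K}e^{-ct}\,\mathsf d(x,y)^2. \tag{1.2}$$
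*There are also $\eta>0$ and $C_t,c_t>0$ such that for all $x,y\in H$ and Borel sets $S$,*
$$P_t(x,S)\le C_t\exp\big(-c_t|\log P_t(y,S)|^{\eta}\big). \tag{1.3}$$

Inequality (1.2) is equivalent to the log-Harnack inequality
$$P_t\log F(x)\le\log P_tF(y)+Ct^{-K}e^{-ct}\mathsf d(x,y)^2 .$$
By Pinsker's inequality, $P_t$ is strong Feller, and $x\mapsto P_t(x,\cdot)$ is Lipschitz from $L^1$ to total variation. Every $P_t(x,\cdot)$ is equivalent to $\mu$ and converges to it exponentially in entropy, uniformly in $x$.

The exponent in (B) cannot be increased.

**Theorem 2.** *Let $Q=A^{-s/2}$ with $s>d/2$, and put $\gamma=\min\{1,s-d/2\}$.*

*(a) If $(m-1)\gamma<2$, the conclusions of Theorem 1 hold.*

*(b) If $(m-1)\gamma>2$, then $P_t$ is not strong Feller for any $t>0$. There are a Borel set $S$ and $x_n\to0$ in $L^\infty$ with $P_t(0,S)=0$ and $\inf_nP_t(x_n,S)>0$.*

The next result concerns Wang's original inequality.

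**Theorem 3.** *(a) Assume (N$_s$) with $s<\frac2{m-1}$, and put $\vartheta=\frac{2(s+1)}{m+1}$. For $t>0$, $\alpha>1$ and bounded Borel $F\ge0$,*
$$(P_tF(x))^\alpha\le P_tF^\alpha(y)\exp\Big[\frac{C\alpha}{\alpha-1}\,t^{-1-\vartheta}\big(\|x-y\|_H\wedge t^{-\frac1{m-1}}\big)^{2-(m-1)\vartheta}\Big].$$
*Moreover, $P_t$ is strong Feller and $\|P_t\|_{L^2(\mu)\to L^\infty}\le\exp(Ct^{-\frac{m+1}{m-1}})$.*

*(b) Let $Q=A^{-s/2}$, $s\ge4d$ and $m>1+4/d$. For every $t>0$ and every probability measure $\pi$ on $H$, there are $y_n\to0$ in $L^\infty$ and Borel sets $S_n$ with $\pi(S_n)/P_t(y_n,S_n)^\alpha\to0$ for all $\alpha>1$.*

At $s=0$, part (a) recovers the exponents of [14]. It applies to admissible model noises whenever $(d-2)(m-1)<4$, so for all $m$ if $d=2$ and for $m<5$ if $d=3$. Part (b), with $\pi=P_t(0,\cdot)$, excludes any power Harnack inequality with a locally bounded constant. Thus (1.3) is false in general with $\eta=1$.

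**Theorem 4.** *Let $d\ge1$ and $m>1$. Assume (C), and that $\|g\|_Q<\infty$ for some $g\ge0$, $g\not\equiv0$. Then solutions driven by the same noise satisfy*
$$\mathbb E\|X^x_t-X^y_t\|_1\le Ce^{-ct}\,\mathsf d(x,y),\qquad t\ge1,\quad x,y\in H.$$

This covers $W_t=gB_t$ with one Brownian motion and $g$ of arbitrarily small support. Without noise, the rate $t^{-1/(m-1)}$ is optimal [6].

For the model noise, two cases of the strong Feller question remain open: the borderline $(m-1)\gamma=2$, and $\frac2{m-1}\le s\le\frac d2$. If $m<\min\{3,1+4/d\}$, every admissible $s$ is covered.

### Method

We use coupling by change of measure [2, 14]. Wang's coupling drift is proportional to the difference $v$ of two solutions, which is too rough when $d\ge2$. We use smooth feedbacks at increasingly fine scales on increasingly short time intervals, in the spirit of Lebeau and Robbiano [8].

The difficulty is that $\partial_tv=\Delta(av)$ with a rough coefficient $a$ that can vanish. Three observations overcome this.

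1. The comparison principle and a Cameron–Martin shift show that $U=\int_0^\tau\Psi(X)\,dt$ is unlikely to be small at any given point (§4).
2. The function $U$ gives an explicit barrier for the dual equation (§5).
3. Dual solutions have a gradient bound away from the degenerate set. By the Krylov–Tso maximum principle, a mollified feedback therefore acts like a true damping (§6).

## 2. Preliminaries

Constants $C,c,K>0$ may change from line to line and never depend on initial data. Points of $D$ are denoted by $\xi$. As in [6], we use $\varrho=A^{-1}1$. It is smooth, comparable to $\mathrm{dist}(\cdot,\partial D)$, and $\nabla\varrho\ne0$ on $\partial D$.

### Controls

A *control* is a predictable $h\in L^2(\Omega\times(0,T);H)$. Let $X$ solve (1.1) from $x$, and let $Y$ be the variational solution [10] of
$$dY=(\Delta\Psi(Y)+h)\,dt+dW,\qquad Y_0=y.$$
Put $v=Y-X$. Monotonicity of $\Psi$ gives
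$$\tfrac d{dt}\|v\|_H^2\le-c\|v\|_{m+1}^{m+1}+2\langle h,v\rangle_H. \tag{2.1}$$
To *wait* means to take $h=0$. In that case
$$\|v_t\|_H\le\|v_0\|_H\wedge Ct^{-1/(m-1)}. \tag{2.2}$$

**Lemma 5.** *Suppose a control achieves $Y_T=X_T$ a.s., at cost $J=\int_0^T\|h\|_Q^2\,dt$ with $\mathbb EJ<\infty$. Then*
$$\mathrm{Ent}(P_T(x,\cdot)|P_T(y,\cdot))\le\tfrac12\mathbb EJ.$$
*For $\alpha>1$, $L>0$ and bounded $F\ge0$,*
$$\mathbb E[F(X_T);J\le L]\le(P_TF^\alpha(y))^{1/\alpha}e^{L/(2(\alpha-1))}.$$

*Proof.* Switch the control off when its cost reaches $L$, and call the solution $Y^L$. Then $Y^L_T=X_T$ on $\{J\le L\}$. By Girsanov's theorem, $Y^L_T$ has law $P_T(y,\cdot)$ under $\mathcal E\,\mathbb P$, where $\mathcal E=\exp(M_T-\frac12\langle M\rangle_T)$ for a martingale with $\langle M\rangle_T=J\wedge L$.

For bounded $F\ge1$, Jensen's inequality gives
$$\mathbb E\log F(Y^L_T)\le\log\mathbb E[\mathcal EF(Y_T^L)]-\mathbb E\log\mathcal E\le\log P_TF(y)+\tfrac12\mathbb EJ.$$
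Let $L\to\infty$ and use the variational formula for entropy. The second claim follows from Hölder's inequality and $\mathbb E\mathcal E^{-q}\le e^{(q^2+q)L/2}$ with $q=1/(\alpha-1)$. ∎

### Bounds under (C)

For the rest of this section assume (C), so that $\sum_k(Qe_k)^2$ is bounded. Dareiotis and Gess [5] prove that, for controls bounded by a fixed constant and $0<t<1$,
$$\mathbb E\|Y\|^2_{L^\infty((0,1)\times D)}\le C(1+\|y\|_\infty^2),\qquad \mathbb E\|Y\|^2_{L^\infty((t,1)\times D)}\le Ct^{-K}(1+\|y\|_H^2). \tag{2.3}$$
By continuity in $H$, an essential bound holds at every time in the interval. Comparing with the solution started at $0$, (2.2) gives $\mathbb E\|X_{t/2}\|_H^2\le Ct^{-2/(m-1)}$. Hence
$$\sup_{x\in H}\mathbb E\|X_t\|_\infty^2\le Ct^{-K},\qquad 0<t\le1. \tag{2.4}$$

Write $\hat Y=|Y|^{(m-1)/2}Y$. We also use the standard energy estimate, obtained from Itô's formula for the $L^2$ norm of the viscous approximations. If $|h|\le1$, then
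$$\mathbb E\int_0^1\|\hat Y\|^2_{H^1_0}\,dt\le C(1+\|y\|_2^2). \tag{2.5}$$

### Duality

Let $\mathcal W=H^1(0,\tau;L^2)\cap L^2(0,\tau;H^2\cap H^1_0)$. Double integrals are over $(0,\tau)\times D$.

**Lemma 6.** *Let $a,k$ be bounded and measurable, with $\inf a>0$ and $k\ge0$. For $g\in H_0^1$ and $f\in L^2$, there is a unique $\phi\in\mathcal W$ with*
$$\partial_t\phi+a\Delta\phi-k\phi=-f,\qquad\phi_\tau=g.$$
*If $g\le M_0$ and $f\le M_1+f_1$, with constants $M_0,M_1\ge0$, then*
$$\phi\le M_0+\tau M_1+C_D\|a^{-d/(d+1)}f_1\|_{L^{d+1}((0,\tau)\times D)}. \tag{2.6}$$
*If $k=0$, then $\iint a|\Delta\phi|^2\le\|\nabla g\|_2^2+\iint f^2/a$.*

*Proof.* Multiplication by $\Delta\phi$ gives the last estimate. With Gronwall's lemma it also gives uniqueness and an a priori bound in $\mathcal W$. For smooth coefficients and data, (2.6) follows from the classical maximum principle and the Krylov–Tso estimate [7, 12], whose constant depends only on $d$ and $\operatorname{diam}D$.

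In general, approximate the coefficients boundedly and a.e., and the data in norm. The solutions converge weakly in $\mathcal W$ to a solution. Positivity of the solution operator passes to the limit, as do the bounds for the three contributions in (2.6). ∎

We use the classical duality method for the porous medium equation (see [3, 13]). Suppose $X$ and $Y$ are bounded, and put
$$a=\int_0^1\Psi'(X+\theta v)\,d\theta,\qquad a_n=a+\tfrac1n,\qquad L_n=\partial_t+a_n\Delta .$$
Then $c|X|^{m-1}\le a\le m(|X|\vee|Y|)^{m-1}$ and $\partial_tv=\Delta(av)+h$. So, pathwise, for $\phi\in\mathcal W$,
$$\int v_\tau\phi_\tau-\int v_0\phi_0=\iint(vL_n\phi+h\phi)-\frac1n\iint v\Delta\phi. \tag{2.7}$$
The last term is $O(n^{-1/2})$ whenever $\iint a_n|\Delta\phi|^2$ is bounded in $n$.

Take $L_n\phi=0$ and $\phi_\tau\in C_c^\infty(D)$ with $0\le\phi_\tau\le1$. Then $0\le\phi\le1$, and we obtain
$$\|(v_t)_\pm\|_1\le\|(v_{t'})_\pm\|_1+\int_{t'}^t\|h_\pm\|_1,\qquad t'\le t. \tag{2.8}$$
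The same holds for two controlled solutions, with $h$ the difference of the controls. The map $t\mapsto\|v_t\|_1$ is lower semicontinuous. By (2.8) it is therefore right-continuous and has no upward jumps.

Now let $h=0$ and $x,y\in H$. Approximating the data by $e^{-A/n}x$ and $e^{-A/n}y$ gives $\|v_t\|_1\le\|x-y\|_1$. By (2.3) and (2.8), $\|v_t\|_1$ is nonincreasing. Integrating (2.1) and using (2.2), we get
$$\|v_t\|_1^{m+1}\le Ct^{-1}\|v_0\|_H^2,\qquad \|v_t\|_1\le Ct^{-1/(m-1)}\mathsf d(x,y)\quad(t\le1). \tag{2.9}$$

## 3. Spectral feedback and the proof of Theorem 3

**Lemma 7.** *Assume (N$_s$) for any $s>-1$, and put $\vartheta=\frac{2(s+1)}{m+1}$. If $\|v_0\|_H\le r$, there is a control on $[0,\tau]$ with $\|v_\tau\|_H\le r/2$ and cost at most $C\tau^{-1-\vartheta}r^{2-(m-1)\vartheta}$.*

*Proof.* Let $\Pi$ project onto the eigenfunctions with $\lambda_k\le N^2$, and take $h=-4\tau^{-1}\Pi v$. This feedback is Lipschitz in $H$, so the equation is well posed. By (2.1),
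$$\tfrac d{dt}\|v\|_H^2\le-c\big(N\|(1-\Pi)v\|_H\big)^{m+1}-8\tau^{-1}\|\Pi v\|_H^2 .$$
While $\|v\|_H>r/2$, one of the two components of $v$ has squared norm at least $r^2/8$. If $N^{m+1}=C/(\tau r^{m-1})$ with $C$ large, the right side is then at most $-r^2/\tau$. Hence $\|v_\tau\|_H\le r/2$. Finally, $\|h\|_Q\le C\tau^{-1}N^{s+1}r$. ∎

*Proof of Theorem 3(a).* Wait until time $t/2$. Then $\|v\|_H\le r:=C(\|x-y\|_H\wedge t^{-1/(m-1)})$. Apply Lemma 7 on successive intervals of length $t/(4j^2)$, with radii $2^{1-j}r$, $j\ge1$.

The condition $s<2/(m-1)$ means exactly that $(m-1)\vartheta<2$. So the costs sum to at most $Ct^{-1-\vartheta}r^{2-(m-1)\vartheta}$. The solutions meet at the accumulation time, and we wait thereafter. Lemma 5 gives the Harnack inequality and, through Pinsker's inequality, the strong Feller property. For ultracontractivity, take $\alpha=2$ and integrate against $\mu(dy)$. ∎

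*Proof of Theorem 3(b).* Constants may depend on $t$. Choose $n$ disjoint balls in $D$ of radius $\ell=cn^{-1/d}$. Let $\varphi_1,\dots,\varphi_n$ be rescaled nonnegative bumps of integral one supported in them. By duality,
$$\sum_j\langle u,\varphi_j\rangle^2\le Cn\ell^{-2}\|u\|_H^2.$$
For $\sigma\in\{\pm1\}^n$, let $y_\sigma$ equal $\epsilon\sigma_j$ on the $j$th ball and $0$ elsewhere. Let
$$S_\sigma=\{u\in H:\sigma_j\langle u,\varphi_j\rangle>0\text{ for at least }3n/4\text{ indices }j\}.$$
By Hoeffding's inequality, each $u$ belongs to at most $2^ne^{-n/8}$ of these sets. Choose $\sigma$ with $\pi(S_\sigma)\le e^{-n/8}$.

Start $X$ at $y_\sigma$ and put $u=X-W-y_\sigma$. On the event $\{\sup_{[0,t]}\|W\|_\infty\le\epsilon/2\}$, Young's inequality gives
$$\tfrac d{dt}\|u\|_H^2=-2\int\Psi(X)(X-W-y_\sigma)\le C\epsilon^{m+1}.$$
So $|\langle u_t,\varphi_j\rangle|\ge\epsilon/2$ for at most $Cn\ell^{-2}\epsilon^{m-1}$ indices. With $\epsilon=c\ell^{2/(m-1)}$ this is at most $n/4$, and then $X_t\in S_\sigma$.

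Since $\|e_k\|_\infty\le C\lambda_k^{d/4}$ and $\lambda_k\asymp k^{2/d}$, we have $\|Qe_k\|_\infty\le Ck^{-3}$. The event therefore has probability at least
$$\prod_k\mathbb P\Big(\sup_{[0,t]}|B^k|\le c\epsilon k\Big)\ge\prod_ke^{-C/(\epsilon k)^2}\ge\exp\big(-Cn^{4/(d(m-1))}\big)=e^{-o(n)}.\qquad∎$$

## 4. The noise removes the degeneracy at each point

Assume (C) and $x\in L^\infty$. Put
$$U_\tau=\int_0^\tau\Psi(X_t)\,dt=A^{-1}(x+W_\tau-X_\tau).$$
By elliptic regularity, $U_\tau\in C^{1,1/2}(\bar D)$.

**Lemma 8.** *The following hold uniformly in $x\in L^\infty$ and $\xi\in D$.*

*(a) Under (B), there is $K$ such that $\mathbb P(|U_\tau(\xi)|\le\tau^K\varrho(\xi))\le\tau$ for all small $\tau$.*

*(b) Under the hypotheses of Theorem 4, $\mathbb P(|U_1(\xi)|>\varrho(\xi))\ge p_0$ for some $p_0>0$.*

*Proof.* Let $h\ge0$ be a deterministic, time-independent control with $\|h\|_Q<\infty$. It is bounded by (C). Let $Y_0=x$ and $U'_t=\int_0^t\Psi(Y)$. By (2.8), $v\ge0$, so $\Psi(Y)-\Psi(X)\ge cv^m$. Also,
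$$v_t=\Delta(U'_t-U_t)+th. \tag{4.1}$$
Put $q=m/(m-1)$ and
$$V=\int_0^\tau(1-t/\tau)^q\,(\Psi(Y_t)-\Psi(X_t))\,dt,\qquad\text{so that}\quad 0\le V\le U'_\tau-U_\tau .$$
Integrate (4.1) against $q\tau^{-1}(1-t/\tau)^{q-1}dt$. The right side becomes $\Delta V+\tau h/(q+1)$. Since $(q-1)m=q$, Hölder's inequality bounds the left side by $C_0(V/\tau)^{1/m}$. Thus
$$-\Delta V+C_0(V/\tau)^{1/m}\ge c_0\tau h. \tag{4.2}$$
The operator on the left satisfies the comparison principle, as its zeroth-order term is increasing.

Suppose $V(\xi)\ge l$ a.s. for a constant $l>0$. For every $u\in\mathbb R$, the Cameron–Martin theorem then gives
$$\mathbb P(u-l<U_\tau(\xi)\le u)\le\mathbb P(U_\tau(\xi)\le u)-\mathbb P(U'_\tau(\xi)\le u)\le\mathbb P\big(|\mathcal N|\le\tfrac12\sqrt\tau\|h\|_Q\big). \tag{4.3}$$
Here $\mathcal N$ is standard normal, and the last term is the total variation distance between the laws of $W$ and $W+th$ on $[0,\tau]$. It remains to find subsolutions of (4.2).

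(a) For small $r$, the interior ball condition gives a ball $B=B_r(\xi_0)\subset D$ containing $\xi$ with
$$\mathrm{dist}(\xi,\partial B)=r\wedge\mathrm{dist}(\xi,\partial D).$$
By (B), choose $h\ge c\tau r^\gamma1_{B_{r/2}(\xi_0)}$ with $\|h\|_Q\le\tau$.

The function $f(z)=e^{-4d|z|^2}-e^{-4d}$ satisfies $\Delta f\ge c_1>0$ for $\frac12\le|z|\le1$. Put
$$\underline V=\sigma r^2f\big((\cdot-\xi_0)/r\big),\qquad\sigma=c_2\tau^2r^\gamma.$$
For small $c_2$, this is a subsolution of (4.2) in $B$, provided that $C_0(\sigma r^2/\tau)^{1/m}\le c_1\sigma$. That condition reads
$$r^{2-\gamma(m-1)}\le c\tau^{2m-1}.$$
Since $\gamma(m-1)<2$, it holds for $r=\tau^{K'}$ with $K'$ large. As $\underline V=0\le V$ on $\partial B$, comparison gives $V(\xi)\ge c\sigma r^2\varrho(\xi)\ge3\tau^K\varrho(\xi)$. Apply (4.3).

(b) By Hopf's lemma, $f=C_1A^{-1}g-\varrho\ge\varrho$ for $C_1$ large, and $-\Delta f=C_1g-1$. Choose $\sigma\ge3$ with $C_0(\sigma f)^{1/m}\le\sigma$. Then $\sigma f$ is a subsolution in $D$ for $\tau=1$ and $h=\sigma C_1g/c_0$. So $V\ge3\varrho$, and (4.3) applies. ∎

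## 5. A barrier and the proof of Theorem 4

For $R\ge2$, put $\omega=R^{-1}(1+\varrho^{1/4})$. The next lemma is pathwise.

**Lemma 9.** *There is $\Lambda=CR^{34}$ with the following property. Suppose $|X|,|W|\le R$ and $Y$ is bounded on $[0,\tau]\times D$. For every compact $D'\subset D$, there is $\psi\in\mathcal W$ such that, for all $n$,*
$$L_n\psi\le\Lambda a_n,\qquad 0\le\psi\le1+\omega,\qquad\psi_0\le1_{\{|U_\tau|\le\varrho/R\}}+\omega.$$
*Moreover, $\psi\ge1/R$ and $\psi_\tau=1+\omega$ on $D'$.*

*Proof.* Put $\bar U_t=U_\tau-U_t$ and $q=\bar U/\varrho$. Since $|\Delta\bar U|\le4R$, we have $\|\bar U_t\|_{C^{1,1/2}}\le CR$. Both $\bar U$ and $\varrho$ vanish on $\partial D$. Taylor expansion at the nearest boundary point gives $|q|\le CR$ and $|\varrho\nabla\bar U-\bar U\nabla\varrho|\le CR\varrho^{3/2}$. Using $\varrho\Delta q=\Delta\bar U+q-2\nabla\varrho\cdot\nabla q$, we get
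$$|\nabla q|\le CR\varrho^{-1/2},\qquad|\Delta q|\le CR\varrho^{-3/2}.$$
The key point is that the time derivative carries the degenerate factor $a$:
$$|\partial_tq|=|X|^m/\varrho\le CRa/\varrho.$$

Fix $\Theta\in C_c^\infty(-1,1)$ with $0\le\Theta\le1$ and $\Theta(0)=1$. Put $\psi^*=\Theta(Rq)+\omega$. We have
$$-\Delta\varrho^{1/4}=\tfrac14\varrho^{-3/4}+\tfrac3{16}\varrho^{-7/4}|\nabla\varrho|^2\ge c\varrho^{-7/4}.$$
Therefore
$$L_n\psi^*\le a_n\big(CR^4\varrho^{-3/2}-cR^{-1}\varrho^{-7/4}\big)\le CR^{34}a_n.$$

It remains to cut off at the boundary. Let $G$ be smooth and convex, with $G(z)=z_+$ for $|z|\ge1/(2R)$. Put $\psi=N\varrho-G(N\varrho-\psi^*)$. Since $\psi^*\ge1/R$, we have $0\le\psi\le\psi^*$, and $\psi=N\varrho$ near $\partial D$. Hence $\psi\in\mathcal W$. For large $N$, $\psi=\psi^*$ on $D'$. Finally, $0\le G'\le1$ and $G''\ge0$, so
$$L_n\psi\le(1-G')L_n(N\varrho)+G'L_n\psi^*\le\Lambda a_n.\qquad∎$$

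*Proof of Theorem 4.* By (2.4), choose $R_0$ with $\mathbb P(\|X_1\|_\infty\le R_0)\ge\frac12$ for all $x$. By (2.3), choose $R$ so that the event
$$\mathcal G=\{|X|,|W|\le R\text{ on }[0,1]\times D\}$$
has probability at least $1-p_0/2$ whenever $\|x\|_\infty\le R_0$. The norm $\|v\|_*=\int|v|(1+\omega+\Lambda\varrho)$ is equivalent to $\|v\|_1$.

Let $x,y$ be bounded and $h=0$. Solve $L_n\phi=0$ with $\phi_1\in C_c^\infty(D)$ and $|\phi_1|\le1+\omega+\Lambda\varrho$. On $\mathcal G$, take $\psi$ from Lemma 9 with $D'=\operatorname{supp}\phi_1$. Since $L_n(\psi+\Lambda\varrho)\le0$, Lemma 6 gives $|\phi|\le\psi+\Lambda\varrho$. Off $\mathcal G$, the same argument works with $\Theta$ replaced by the constant $1$. So (2.7) gives
$$\|v_1\|_*\le\|v_0\|_*-1_{\mathcal G}\int|v_0|\,1_{\{|U_1|>\varrho/R\}} .$$
If $\|x\|_\infty\le R_0$, Lemma 8(b) yields $\mathbb E\|v_1\|_*\le\|v_0\|_*-\frac{p_0}2\|v_0\|_1$. By the Markov property, $\mathbb E\|v_2\|_*\le(1-c)\|v_0\|_*$ for all bounded $x,y$. Iterate from time $1$, when both solutions are bounded and (2.9) applies. ∎

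## 6. A smooth feedback that damps in $L^1$

Assume (C). Let $Z$ solve $dZ=-\nu AZ\,dt+dW$ with $Z_0=0$. Let $[W]$ be the $\frac13$-Hölder seminorm of $W:[0,1]\to C(\bar D)$, which has all moments. Then
$$\nu\,\mathbb E\int_0^1\|Z\|_{H_0^1}^2\,dt\le C,\qquad\sup_{t\le1}\|Z_t\|_\infty\le C_Z\nu^{-1/3}[W]. \tag{6.1}$$
The first bound follows from Itô's formula. The second follows from
$$Z_t=e^{-\nu tA}W_t+\int_0^t\nu Ae^{-\nu(t-t')A}(W_t-W_{t'})\,dt'$$
and the standard bound $\|e^{-tA}\|_{\infty\to\infty}+t\|Ae^{-tA}\|_{\infty\to\infty}\le Ce^{-ct}$.

Let $R$ be large. Choose $\epsilon,\Gamma,\nu$ as fixed powers of $R$ such that
$$\Lambda m(6\epsilon)^{m-1}\le\frac1{2R},\qquad\Gamma\ge R\Lambda(mR^{m-1}+1),\qquad C_Z\nu^{-1/3}R\le\epsilon. \tag{6.2}$$
Let $\kappa$ be a standard even mollifier supported in $B_\ell(0)$. Functions on $D$ are extended by zero. Our feedback is
$$h=-\Gamma\,\kappa*(bv),\qquad b=1_{\{|X|>5\epsilon,\ \mathrm{dist}(\xi,\partial D)\ge2\ell\}}. \tag{6.3}$$

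**Proposition 10.** *One can choose $\ell$ and $\delta$ as fixed negative powers of $R$, with $2\delta\Gamma\|\kappa\|_\infty\le1$, so that the following holds pathwise for all large $R$. Let $\tau\le1$. Suppose that on $[0,\tau]$ the control is (6.3), and*
$$|X|,|Y|,|W|\le R,\qquad|Z|\le\epsilon,\qquad\int_0^\tau\big(\|\hat X\|_{H^1_0}^2+\|\hat Y\|_{H^1_0}^2+\nu\|Z\|_{H^1_0}^2\big)dt\le R. \tag{6.4}$$
*If $\|v_t\|_1\le2\delta$ on $[0,\tau]$, then*
$$\|v_\tau\|_1\le\int|v_0|\,1_{\{|U_\tau|\le\varrho/R\}}+\frac CR\|v_0\|_1 .$$

*Proof.* Write $I\preceq I'$ if $I\le R^KI'$ with $K$ independent of $n,\tau,\ell,\delta$, the path, and the test function $g$ below. Norms of time-dependent functions are space-time norms. Note that $|h|\le1$.

**Step 1: the dual problem.** Fix $g\in C_c^\infty(D)$ with $|g|\le1$, and solve
$$L_n\phi=\Gamma b\,\kappa*\phi,\qquad\phi_\tau=g.$$
A bounded solution in $\mathcal W$ exists by Lemma 6 and contraction in $L^\infty$ on intervals shorter than $1/\Gamma$. The quantity $M=\|\phi\|_\infty$ is bounded in $n$.

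Since $a\ge c\epsilon^{m-1}$ on $\{b=1\}$, Lemma 6 also bounds $\iint a_n|\Delta\phi|^2$ uniformly in $n$. As $\kappa$ is even, (2.7) gives $\int v_\tau g=\lim_n\int v_0\phi_0$. It thus suffices to prove, for large $n$, that
$$|\phi_0|\le1_{\{|U_\tau|\le\varrho/R\}}+C/R. \tag{6.5}$$

**Step 2: a cutoff.** Let $\chi:\mathbb R\to[0,1]$ be smooth, equal to $0$ on $[-2\epsilon,2\epsilon]$ and to $1$ outside $[-3\epsilon,3\epsilon]$, with $|\chi^{(j)}|\le C_j\epsilon^{-j}$. Put
$$\zeta=\chi(X-Z)\,\chi(Y-Z).$$
The first factor vanishes if $|X|\le\epsilon$, and the second if $|Y|\le\epsilon$. On $\{\epsilon\le|X|,|Y|\le R\}$, the coefficient $a$ is a smooth function of $(X,Y)$ with gradient $\preceq1$.

Consequently $\zeta$, its two factors, $a_n\zeta$, $\chi'(X-Z)$, $\chi'(Y-Z)$, $\Psi(X)$ and $\Psi(Y)$ are Lipschitz functions of $(\hat X,\hat Y,Z)$ on the range allowed by (6.4). They vanish at the origin and have Lipschitz constants $\preceq1$. So they all have norm $\preceq1$ in $L^2(0,\tau;H^1_0)$.

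Put $u=Y-Z$ and $w=\Psi(Y)-\nu Z$. Then $\partial_tu=\Delta w+h$, and
$$\partial_t\chi(u)=\operatorname{div}(\chi'(u)\nabla w)-\nabla\chi'(u)\cdot\nabla w+\chi'(u)h. \tag{6.6}$$
This chain rule follows from the convexity argument of [1]. Write $\chi=\chi_1-\chi_2$, with each $\chi_i$ convex, $C^{1,1}$, and zero on $[-2\epsilon,2\epsilon]$. Then $\chi_i'(u)\in L^2H^1_0$ as above, and
$$\chi_i'(u_t)(u_{t+\theta}-u_t)\le\chi_i(u_{t+\theta})-\chi_i(u_t)\le\chi_i'(u_{t+\theta})(u_{t+\theta}-u_t).$$
Divide by $\theta$, integrate against a nonnegative test function, and let $\theta\downarrow0$. Both bounds have the same limit because $\partial_tu\in L^2H^{-1}$.

The same formula holds for $X-Z$, with $h=0$. By the product rule, justified by mollification in time,
$$\partial_t\zeta=\operatorname{div}\mathbf G+f,\qquad\|\mathbf G\|_2+\|f\|_1\preceq1. \tag{6.7}$$

**Step 3: a gradient bound.** Multiply the equation for $\phi$ by $\zeta^2\phi$ and integrate by parts:
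$$\iint a_n\zeta^2|\nabla\phi|^2=\iint\zeta^2\phi\,\partial_t\phi-\iint\phi\,\zeta\nabla\phi\cdot\big(\nabla(a_n\zeta)+a_n\nabla\zeta\big)-\Gamma\iint b\zeta^2\phi\,\kappa*\phi.$$
By (6.7), in the sense of distributions in time,
$$\int\zeta^2\phi\,\partial_t\phi=\frac12\frac d{dt}\int\zeta^2\phi^2+\int\mathbf G\cdot(\phi^2\nabla\zeta+2\phi\zeta\nabla\phi)-\int f\zeta\phi^2.$$
Since $a\ge c\epsilon^{m-1}$ on $\{\zeta>0\}$, these identities give
$$\|\zeta\nabla\phi\|_2^2\preceq M^2+M\|\zeta\nabla\phi\|_2.$$
Hence $\|\nabla(\zeta\phi)\|_2\preceq M$. If a superscript $z$ denotes translation by $z$, then
$$\zeta(\phi-\phi^z)=\zeta\phi-(\zeta\phi)^z+(\zeta^z-\zeta)\phi^z.$$
Averaging against $\kappa$ gives $\|\zeta(\phi-\kappa*\phi)\|_2\preceq\ell M$.

Let
$$E=\{|v|>\epsilon\}\cup\{\mathrm{dist}(\xi,\partial D)<2\ell\}\subset(0,\tau)\times D.$$
Its measure satisfies $|E|\le2\delta/\epsilon+C\ell$. On $\{b=1\}\setminus E$ we have $|X|,|Y|>4\epsilon$, so $\zeta=1$. Using $|\phi-\kappa*\phi|\le2M$, we conclude that
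$$\|b(\phi-\kappa*\phi)\|_{d+1}\preceq(\ell+\delta)^{1/(d+1)}M. \tag{6.8}$$

**Step 4: comparison with the barrier.** Take $\psi$ from Lemma 9, with $D'$ containing $\operatorname{supp}g$ and $\{\mathrm{dist}(\xi,\partial D)\ge2\ell\}$. By (6.2), on $\{b=1\}$ we have $\Lambda a_n\le\Gamma\psi$. On $\{b=0\}\setminus E$ we have $|X|,|Y|\le6\epsilon$, so $\Lambda a_n\le1/R$ for large $n$. Thus
$$(L_n-\Gamma b)(\pm\phi-\psi)\ge-\frac1R-\Lambda a_n1_E-\Gamma b\,|\phi-\kappa*\phi|.$$
Also $\pm\phi_\tau-\psi_\tau\le0$. Apply (2.6), using (6.8) and the lower bound for $a$ on $\{b=1\}$:
$$|\phi|\le\psi+\frac1R+R^K(\ell+\delta)^{1/(d+1)}(1+M).$$
Choose $\ell$, and then $\delta$, so that $R^K(\ell+\delta)^{1/(d+1)}\le1/R$ and $2\delta\Gamma\|\kappa\|_\infty\le1$. Taking the supremum gives $M\le C$. Hence $|\phi|\le\psi+C/R$, which implies (6.5). ∎

## 7. Proof of Theorem 1

**Proposition 11.** *Under the hypotheses of Theorem 1, there are $\tau_0,K>0$ with the following property. For $\tau\le\tau_0$ and $x,y\in H$ with $x-y\in L^1$, there is a control on $[0,4\tau]$ such that $\mathbb E\|v_{4\tau}\|_1\le\frac12\|v_0\|_1$ and, almost surely,*
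$$\|v_{4\tau}\|_1\le(1+\tau)\|v_0\|_1,\qquad\int_0^{4\tau}\|h\|_Q^2\,dt\le\tau^{-K}\|v_0\|_1^2.$$

*Proof.* By (2.4), choose $R_0=\tau^{-K_0}$ so that $\mathbb P(\|X_\tau\|_\infty>R_0)\le\tau$ for all initial data. Let $R=\tau^{-K_1}$, with $K_1$ large compared with $K_0$ and with the exponent in Lemma 8(a). Take the parameters of Proposition 10, all of which are now fixed powers of $\tau$.

*Reduction to small, bounded data.* If $\|v_0\|_1\le\delta$, wait until time $3\tau$. Otherwise, proceed as follows.

1. Wait until time $\tau$, so that $\|v_\tau\|_H\le C\tau^{-1/(m-1)}$.
2. Apply Lemma 7 on $O(\log(1/\tau))$ equal subintervals of $[\tau,2\tau]$, to reach $\|v_{2\tau}\|_H^2\le c\tau\delta^{m+1}$. All radii and interval lengths lie between fixed powers of $\tau$. So the cost is at most $\tau^{-K}\le\tau^{-K}\delta^{-2}\|v_0\|_1^2$.
3. Wait until time $3\tau$. By (2.9), $\|v_{3\tau}\|_1\le\delta$.

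In both cases $\|v_{3\tau}\|_1\le\delta\wedge\|v_0\|_1$. Outside an event of probability $2\tau$, both solutions are bounded by $R_0$ at time $3\tau$. If they are not, or if they have met, wait until time $4\tau$.

*Damping.* In the remaining case, condition on the past and reset the clock to zero. The feedback (6.3) is Lipschitz from $L^1$ to $L^\infty$. By (2.8), Picard iteration in $h$ gives an adapted solution with a bounded control. Switch the control off at
$$\varsigma=\inf\{t:\|v_t\|_1\ge(1+\tau)\|v_0\|_1\}.$$
Then $\|v_t\|_1\le(1+\tau)\|v_0\|_1\le2\delta$ and $|h|\le1$ throughout. Since $h_t\in C_c^\infty(D)$, condition (N$_s$) gives $\|h_t\|_Q\le C\Gamma\ell^{-K}\|v_0\|_1$. This proves the two almost sure bounds.

By (2.3), (2.5) and (6.1), the bounds (6.4) hold with probability at least $1-CR_0^2/R\ge1-\tau$. On that event $\varsigma>\tau$. Indeed, otherwise Proposition 10 on $[0,\varsigma]$ would give $1+\tau\le1+C/R$.

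Proposition 10 on $[0,\tau]$ and Lemma 8(a) now give
$$\mathbb E\|v_\tau\|_1\le(\tau+C/R+2\tau)\|v_0\|_1.$$
Including the earlier exceptional event, the total contraction factor is at most $6\tau\le\frac12$. ∎

*Proof of Theorem 1.* First let $t\le1$. Wait until time $t/2$. By (2.9),
$$\|v_{t/2}\|_1\le N:=Ct^{-1/(m-1)}\mathsf d(x,y).$$
Apply Proposition 11 successively with $\tau_j=c_*t/j^2$, where $c_*\le\tau_0$ and $4\sum_j\tau_j\le t/2$. The controls are explicit feedbacks, measurable in the initial data, so they can be concatenated.

Let $N_j$ be $\|v\|_1$ at the start of the $j$th stage. Then
$$N_j\le N\prod_i(1+\tau_i)\le2N,\qquad\mathbb EN_j\le2^{1-j}N.$$
The total cost therefore satisfies
$$J\le Ct^{-K}N\sum_jj^{2K}N_j,\qquad\mathbb EJ\le Ct^{-K}N^2. \tag{7.1}$$
In particular $h$ is a control on the whole interval, and $v$ is continuous in $H$. Since $N_j\to0$ a.s., $v$ vanishes at the accumulation time. We wait thereafter. Lemma 5 gives (1.2) for $t\le1$, and the same coupling covers $1\le t\le2$.

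For $t\ge2$, first wait until time $t-1$ and then use this construction. Theorem 4 and (2.9) give
$$\mathbb EJ\le C\,\mathbb E\|v_{t-1}\|_1^2\le Ce^{-ct}\mathsf d(x,y)^2.$$
This proves (1.2).

For (1.3), use the coupling on $[0,t\wedge1]$. The first $n$ terms in (7.1) contribute at most $C_tn^{2K+1}$. The remaining terms have expectation at most $C_te^{-n/2}$. Hence
$$\mathbb P(J>L)\le C_te^{-c_tL^\eta},\qquad\eta=1/(2K+1).$$
Lemma 5 with $\alpha=2$ gives
$$P_t(x,S)\le C_te^{-c_tL^\eta}+P_t(y,S)^{1/2}e^{L/2}.$$
Take $L=\frac12|\log P_t(y,S)|$, or let $L\to\infty$ if $P_t(y,S)=0$. ∎

## 8. Proof of Theorem 2

For $0\le\beta\le1$, the Dirichlet heat kernel satisfies the standard bound $p_t(\xi,\xi)\le Ct^{-d/2-\beta}e^{-ct}\varrho(\xi)^{2\beta}$. Integration against $t^{s'-1}dt$ gives
$$\sum_k\lambda_k^{-s'}e_k^2\le C\varrho^{2\beta}\qquad\text{if }s'>d/2+\beta. \tag{8.1}$$

### Part (a)

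Let $0<\theta<s-d/2$. By (8.1) with $\beta=0$ and Gaussian moment bounds, $A^{\theta/2}W$ is a Wiener process in every $L^p$, $p<\infty$. Sobolev embedding gives (C).

Condition (N$_s$) is immediate. For (B), the choice $g=Ce_1/r$ has $\|g\|_Q\le C/r$, while a bump at scale $r$ has $\|g\|_Q\le Cr^{d/2-s}$. So (B) holds with $\gamma=\min\{1,s-d/2\}$. ∎

### Part (b)

We show that, with positive probability, the solution remembers its initial boundary profile exactly. This is a stochastic form of the waiting-time phenomenon [13].

Here $m>3$. Fix $T>0$, then $\beta$ with $\frac2{m-1}<\beta<\gamma$, and then a large $p$. Let $\delta>0$ be small, and start from $x_\sigma=\sigma\varrho^\beta$ with $0<\sigma\le\delta$.

**Step 1.** *There is $p_1>0$, independent of $\sigma$, such that*
$$\mathbb P\Big(\sup_{t\le T}\|X_t\varrho^{-\beta}\|_p\le C\Big)\ge p_1. \tag{8.2}$$

Write $W=W'+W''$, where $W'$ consists of the first $N$ modes. By (8.1) with $s'<s$, we can choose $N$ so that
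$$\mathsf s^2:=\sum_{k>N}\lambda_k^{-s}e_k^2\le\delta^2\varrho^{2\beta}.$$
The event
$$\Omega_0=\{|W'|\le\delta\varrho,\ |\nabla W'|\le\delta\text{ on }[0,T]\times D\}$$
has positive probability. We condition on a path of $W'$ in $\Omega_0$. By independence, $W''$ remains a Wiener process.

Let $X^\epsilon$ be the viscous approximation, with nonlinearity $\Psi(u)+\epsilon^2u$. It is bounded and belongs to $C([0,T];L^2)\cap L^2(0,T;H^1_0)$ [5], so Itô's formula applies below. Also $X^\epsilon\to X$ in $C([0,T];H)$, because $\frac d{dt}\|X^\epsilon-X\|_H^2\le\epsilon^2\|X\|_2^2$. Put
$$\varrho_\epsilon=\varrho+\epsilon,\qquad w=\varrho_\epsilon^{-\beta p},\qquad u=(X^\epsilon-W'-\delta\varrho)_+,$$
$$I=\int u^pw,\qquad f=u^{(p+m-1)/2}w^{1/2},\qquad a=\Psi'(X^\epsilon)+\epsilon^2.$$
On $\{u>0\}$ we have $u\le X^\epsilon\le u+2\delta\varrho$ and $|\nabla X^\epsilon-\nabla u|\le C\delta$. Since $m>3$, on this set
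$$u^{m-1}\le a\le C(u^{m-1}+\varrho_\epsilon^2).$$

The drift of $I$ is
$$-p\int a\nabla X^\epsilon\cdot\nabla(u^{p-1}w)+\frac{p(p-1)}2\int u^{p-2}\mathsf s^2w.$$
Use $|\nabla w|\le Cw/\varrho_\epsilon$ and Young's inequality. With constants independent of $\epsilon,\delta,N,\sigma$, the drift is at most
$$\begin{aligned}&-c\int au^{p-2}|\nabla u|^2w+C\int au^{p-2}(\delta^2+u^2\varrho_\epsilon^{-2})w+C(I+\delta)\\&\qquad\le-c\|\nabla f\|_2^2+C\int f^2\varrho_\epsilon^{-2}+C(I+\delta).\end{aligned}$$

Fix $q>1$ with $H^1_0\subset L^{2q}$. Define $\theta$ by $\theta q(p+m-1)+(1-\theta)p=p+m-1$. Then
$$f^2\varrho_\epsilon^{-2}=(f^{2q})^\theta(u^pw)^{1-\theta}\varrho_\epsilon^{\,\beta(m-1)(1-q\theta)-2}.$$
As $p\to\infty$, $\theta\to0$. For large $p$, therefore, $q\theta<1$ and the last exponent is nonnegative. The Hölder and Sobolev inequalities give
$$\int f^2\varrho_\epsilon^{-2}\le C\|\nabla f\|_2^{2q\theta}I^{1-\theta}.$$
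Young's inequality absorbs the gradient and leaves $CI^{(1-\theta)/(1-q\theta)}$, whose exponent exceeds one. So the drift is at most $C(I+\delta)$ until $I$ reaches $1$.

Since $I_0\le C\delta$, optional stopping and Gronwall's lemma show that $I$ reaches $1$ by time $T$ with conditional probability at most $C_T\delta$. Fix $\delta$ so that this is at most $\frac14$. The same argument applies to $-X^\epsilon$. Hence $\sup_t\|X_t^\epsilon\varrho_\epsilon^{-\beta}\|_p\le C$ with probability at least $p_1=\mathbb P(\Omega_0)/2$.

Along a sequence $\epsilon\to0$, these events occur infinitely often with probability at least $p_1$. Lower semicontinuity gives (8.2).

**Step 2: a conserved boundary quantity.** Fix a nonzero $\chi\in C_c^\infty(1,2)$ with $\chi\ge0$. For small $r=2^{-j}$, let $\varphi_j$ be the multiple of $\chi(\varrho/r)$ with $\int\varphi_j\varrho^\beta=1$. Then
$$|\varphi_j|\le Cr^{-1-\beta},\qquad|\Delta\varphi_j|\le Cr^{-3-\beta},\qquad|\operatorname{supp}\varphi_j|\le Cr.$$
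On the event in (8.2), Hölder's inequality gives
$$\Big|\int_0^T\!\!\int\Psi(X)\Delta\varphi_j\Big|\le Cr^{\beta(m-1)-2-m/p},$$
which tends to $0$ if $p$ was chosen large enough. For $\beta<\beta'<\gamma$, (8.1) gives $\mathbb E|\langle W_T,\varphi_j\rangle|\le Cr^{\beta'-\beta}$. So $\langle W_T,\varphi_j\rangle\to0$ a.s.

Testing (1.1) against $\varphi_j$, we obtain
$$P_T(x_\sigma,S_\sigma)\ge p_1,\qquad S_\sigma=\{u\in H:\lim_j\langle u,\varphi_j\rangle=\sigma\}.$$
The Borel sets $S_\sigma$ are disjoint, so $P_T(0,S_\sigma)=0$ for all but countably many $\sigma$. Choose such values $\sigma_n\downarrow0$, and take $x_n=x_{\sigma_n}$ and $S=\bigcup_nS_{\sigma_n}$. ∎
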